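\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ttt}{\mathbf{t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adw}{adw}

\title{The Complexity of Deciding the Existence of the MLE\\
for Hierarchical Log-linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eriksson, Fienberg, Rinaldo and Sullivant showed that the existence of
the maximum likelihood estimate (MLE) can be tested in polynomial time
for hierarchical log-linear models of bounded tree width. We determine
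which classes of models admit such a test. The problem is solvable in
polynomial time if the adaptive width is bounded, and it is W[1]-hard
for every other recursively enumerable class. We also study binary
tables, where the problem is NP-complete already for graphical models
on planar graphs of maximum degree three.
\end{abstract}

\section{Introduction}

When a log-linear model is fitted to a sparse contingency table, the
likelihood may fail to attain its supremum. Some parameters then have
no finite estimate, and the usual degrees of freedom are wrong
\citep[see][]{HAB74,FR12}. One would like to detect this before fitting
the model. A table on many variables has far more cells than
observations, so a useful test should run in time polynomial in the
size of the sample.

\citet{EFRS06} expressed the existence of the maximum likelihood
estimate (MLE) as a condition on the marginal cone. Their main theorem
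gives a polynomial time test for hierarchical models of bounded tree
width. For general models there are linear programs whose size grows
with the number of cells \citep{GEY09,FR12}, and inner and outer
approximations to the relevant face of the cone \citep{WRM19}. The
condition has also been studied in terms of sets of uniqueness
\citep{BBS22,SS25}. To our knowledge, it has remained unknown which
models admit an efficient exact test, and even whether all of them do.

Neighboring problems are known to be hard. Membership in the
correlation polytope is NP-complete \citep{PIT91}. For constraint
satisfaction, the tractable structures were classified by \citet{GRO07}
for bounded arity and by \citet{MAR11,MAR13} in general. The lower bound
of \citet{MAR13} assumes the Exponential Time Hypothesis. After
refutations of that hypothesis were announced, \citet{LAN26} proved the
bound assuming only $\mathrm{FPT}\neq\mathrm{W}[1]$. These results do
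not settle our question. Observed margins always belong to the marginal
cone, and the data are a certificate of this. Nor can a constraint be
imposed by omitting its forbidden configurations from the data, since a
single zero margin already shows that the MLE does not exist.

This paper has two aims. The first is to replace bounded tree width by
a condition that is necessary as well as sufficient. This condition is
bounded \emph{adaptive width}, a notion due to \citet{MAR11}.
Sufficiency comes from combining his treatment of truth tables with a
linear program of the kind used by \citet{EFRS06}. Most of our work goes
into necessity, which we prove for every recursively enumerable class
of models, with no restriction on the order of the interactions. The
only complexity assumption is $\mathrm{FPT}\neq\mathrm{W}[1]$.

The second aim is to understand binary tables, because the first result
uses variables with many levels. We prove NP-completeness for Ising
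models on planar graphs. It follows that, for binary models on a
minor-closed class of graphs, the tree width hypothesis cannot be
weakened unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{sec:hier} fixes notation and recalls the polyhedral
criterion. Section~\ref{sec:exist} states the main theorem and gives the
algorithm. The matching hardness result is proved in
Section~\ref{sec:hard}, and Section~\ref{sec:binary} treats binary
tables.

\section{Hierarchical models and sparse tables}\label{sec:hier}

This section describes the decision problem and records three facts
that we use throughout.

Let $V$ be a set of $K$ variables, where $v$ has a set $X_v$ of $d_v$
levels. For $U\subseteq V$ put $X_U=\prod_{v\in U}X_v$. The elements of
$X=X_V$ are the \emph{cells}. A hierarchical model is given by a
simplicial complex $\Delta$ with vertex set $V$. It requires the
logarithm of the mean table to lie in the space $\M_\Delta$ of real
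functions
\[
h(x)=\sum_F h_F(x_F),
\]
where $F$ runs over the facets of $\Delta$. Two vertices are
\emph{adjacent} if they lie in a common face, and paths and connected
sets refer to this adjacency. An induced path meets each face in at most
two vertices. We write $\Delta|_U$ for the complex of faces contained
in $U$.

A table is presented as the list of its positive cells and their
counts. These cells form its \emph{support} $S$, and we put $N=|S|\geq1$.
Let $\ttt$ be the vector of its margins on the facets. The margin
vectors of all nonnegative real tables form the \emph{marginal cone}
$P_\Delta$.

\begin{thm}[\citealp{HAB74,EFRS06}]\label{thm:crit}
Under Poisson or multinomial sampling, the MLE exists exactly when
$\ttt$ is a relative interior point of $P_\Delta$. Equivalently, the only
$h\in\M_\Delta$ that is nonnegative on $X$ and zero on $S$ is $h=0$.
\end{thm}

In particular, existence depends only on $S$. The next lemma lets us
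discard variables when we construct hard instances.

\begin{lem}\label{lem:restrict}
Let $U\subseteq V$ and $S\subseteq X_U$. The MLE exists for $S$ under
$\Delta|_U$ if and only if it exists for $S\times X_{V\setminus U}$ under
$\Delta$.
\end{lem}
\begin{proof}
A nonzero function $h$ as in Theorem~\ref{thm:crit} for the first
problem is also one for the second. Given one for the second, fix the
variables outside $U$ at values for which it remains nonzero.
\end{proof}

Name one level of each variable $0$, and call a cell \emph{basic} if its
nonzero coordinates form a face.

\begin{lem}\label{lem:basic}
Let $g(x)=\sum_F g_F(x_F)$ take values in an abelian group. If $g$
vanishes on the basic cells, then $g=0$.
\end{lem}
\begin{proof}
Suppose the set $U$ of nonzero coordinates of $x$ is not a face. For
$U'\subseteq U$, let $x^{U'}$ agree with $x$ on $U'$ and be $0$ elsewhere.
Each $g_F$ ignores some variable of $U$, so
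$\sum_{U'\subseteq U}(-1)^{|U'|}g(x^{U'})=0$. Now induct on $|U|$.
\end{proof}

\section{Deciding whether the MLE exists}\label{sec:exist}

For a class $\C$ of simplicial complexes, let $\mathrm{MLE}(\C)$ be the
following problem: given the facets of some $\Delta\in\C$, the numbers of
levels, and a table, decide whether the MLE exists. Our main theorem
classifies these problems by the adaptive width $\adw(\Delta)$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The existence of the MLE can be decided in time
$N^{O(\adw(\Delta))}$ times a fixed polynomial in the length of the input.
\item[(b)] If $\C$ is recursively enumerable and has unbounded adaptive
width, then $\mathrm{MLE}(\C)$ is $\mathrm{W}[1]$-hard with parameter $K$.
\end{enumerate}
Hence, if $\mathrm{FPT}\neq\mathrm{W}[1]$ and $\C$ is recursively
enumerable, the following are equivalent: $\mathrm{MLE}(\C)$ is solvable
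in polynomial time; it is fixed-parameter tractable; $\C$ has bounded
adaptive width.
\end{thm}

We explain the terms. The problem is \emph{fixed-parameter tractable} if
it can be solved in time a computable function of $K$ times a fixed
polynomial in the length of the input. The hypothesis
$\mathrm{FPT}\neq\mathrm{W}[1]$ says that there is no algorithm with running
time $\xi(k)n^{O(1)}$, for computable $\xi$, that decides whether a graph
on $n$ vertices has a $k$-clique. To prove (b), we transform this
question in time $\xi(k)n^{O(1)}$ into an equivalent instance of
$\mathrm{MLE}(\C)$ with $K\leq\xi(k)$. See \citet{CYG15} for background.

\begin{defn}
A \emph{tree decomposition} of $\Delta$ is a tree whose nodes carry
subsets of $V$, called \emph{bags}, such that each face lies in a bag and
the bags containing any given vertex form a subtree. A \emph{weighting}
is a map $\mu\colon V\to\mathbb{R}_{\geq0}$ with
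$\mu(F):=\sum_{v\in F}\mu(v)\leq1$ for every face $F$. The
\emph{adaptive width} is the least number $a$ such that, for every
weighting, some tree decomposition has all bags of weight at most $a$.
\end{defn}

The tree width $T(\Delta)$ is the least $w$ for which some tree
decomposition has bags of size at most $w+1$. If all facets have at most
$s$ vertices, the constant weighting $1/s$ gives the first of the
inequalities
\begin{equation}\label{eqn:tw}
(T(\Delta)+1)/s\;\leq\;\adw(\Delta)\;\leq\;T(\Delta)+1 ,
\end{equation}
and the second holds because $\mu(v)\leq1$. Thus part (a) contains the
theorem of \citet{EFRS06}. Part (b) shows that their hypothesis is
necessary when the interactions have bounded order.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $a=\adw(\Delta)\geq 1$, and discard the variables with one level. If
$|X_F|>N$ for some facet $F$, then a margin is zero and the MLE does not
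exist. Otherwise $\mu(v)=\log d_v/\log N$ is a weighting.

Form a graph with $\lceil\log_2d_v\rceil\leq2\log_2d_v$ copies of each
$v$, joining two copies when their originals are equal or adjacent. Its
tree width is at most $2a\log_2N$. For a graph of tree width $w$, a tree
decomposition of width at most $4w+4$ can be found in time $2^{O(w)}$
times a polynomial \citep[Section~7.6]{CYG15}. Compute one, and replace
each bag by the set of variables all of whose copies it contains. Every
clique lies in a bag, and an intersection of subtrees is a subtree, so
this gives a tree decomposition of $\Delta$. Each of its bags $C$
satisfies $|X_C|\leq N^{O(a)}$.

Nonnegative tables on the bags are the margins of one nonnegative table
if and only if the tables on neighboring bags have the same margin on
their intersection \citep{LAU96}. This describes $P_\Delta$ as a
projection of a linear system of the required size. The margin vector
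$\bar\ttt$ of the uniform distribution is in the relative interior of
$P_\Delta$. So the MLE exists if and only if the linear program
\begin{equation}\label{eqn:lp}
\max\{\eta\mid \ttt-\eta\bar\ttt\in P_\Delta\}
\end{equation}
has positive value.
\end{proof}

\begin{exmp}
Arrange the variables in a cycle, and let the facets be the intervals
$I_1,\ldots,I_K$ of $s<K$ consecutive variables. The tree width is at
least $s-1$, but the bags $I_1\cup I_j$ show that the adaptive width is
at most $2$. So a single polynomial bound holds for all $s$ and $K$.

Next let the facets be all sets of $s\geq2$ variables. Some bag must equal
$V$, and averaging over the facets gives $\adw(\Delta)=K/s$. Such models
are therefore tractable exactly when $K/s$ is bounded.

Finally, \citet{MAR11} constructed classes of bounded adaptive width and
unbounded fractional hypertree width. For these classes it is essential
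that the algorithm chooses its decomposition according to the numbers of
levels.
\end{exmp}

\section{Models of unbounded width}\label{sec:hard}

The proof of Theorem~\ref{thm:main}(b) has three parts. We first show
that a complex of large width can carry information between many facets
without overloading any facet. We then show that the existence of the
MLE can express whether a suitable map takes a value outside a known
list. Last, we construct such a map from a system of constraints.

Call $\Delta$ \emph{irreducible} if $V\setminus F$ is connected or empty
for every face $F$, including $F=\emptyset$.

\begin{lem}\label{lem:irred}
\leavevmode
\begin{enumerate}
\item[(i)] Deleting the vertices of a face lowers the adaptive width by
at most $1$.
\item[(ii)] Some irreducible $\Delta|_U$ has
$\adw(\Delta|_U)\geq\adw(\Delta)$.
\item[(iii)] In an irreducible complex with at least two facets, each
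vertex lies in at least two facets.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), add the face to every bag. For (ii), suppose $V\setminus F$ is
disconnected. Then $V$ is a union of proper subsets $V_1,V_2$ with
$V_1\cap V_2=F$ such that every face lies in one of them. Decompositions
of the two parts can be joined at bags containing $F$. So one part has
width at least $\adw(\Delta)$, and we repeat. For (iii), if $F$ were the
only facet containing $v$, then deleting $F\setminus\{v\}$ would separate
$v$ from $V\setminus F$.
\end{proof}

\subsection{Routing}

The use of flows to embed a hard problem in a hypergraph is due to
\citet{MAR13}; see also \citet{LAN26}. We need the following particular
structure, and we prove its existence directly.

\begin{defn}
A \emph{$t$-spider} consists of distinct facets $G_1,\ldots,G_t$, an
integer $D\geq1$, and paths $P_j^e$ for $1\leq j\leq t$ and
$1\leq e\leq D$. The path $P^e_j$ starts in $G_j$, the paths
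$P_1^e,\ldots,P_t^e$ end at a common vertex, and
$\sum_{j,e}|P_j^e\cap F|\leq32D$ for every facet $F$.
\end{defn}

Let $\Lambda$ be a connected complex on a set $U$. A \emph{routing}
consists of a probability distribution $\pi$ on $U$ and, for each pair
$(u,v)$, a random connected set $Q_{uv}$ containing $u$ and $v$. Its
\emph{congestion} is $\max_F\Pr[Q_{uv}\cap F\neq\emptyset]$, where $u,v$
are drawn independently from $\pi$. By compactness there is a least
congestion $\eps=\eps(\Lambda)\in(0,1]$. We bound the width in terms of
$\eps$ by region growing, as in \citet{LR99}.

\begin{lem}\label{lem:width}
$\adw(\Lambda)\leq1505/\eps^3$.
\end{lem}
\begin{proof}
Fix a weighting $\mu$. We claim that for each distribution $\pi$ there is
a set $Z$ with $\mu(Z)\leq300/\eps^2$ such that every component $C$ of
$U\setminus Z$ has $\pi(C)\leq1-\eps/4$.

By the minimax theorem there is a distribution $y$ on the facets with
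\begin{equation}\label{eqn:dual}
\sum_{u,v}\pi(u)\pi(v)\delta(u,v)\geq\eps ,
\end{equation}
where $\delta(u,v)\leq1$ is the least total $y$-weight of the facets
meeting a connected set that contains $u$ and $v$. Put
$\ell(v)=\sum_{F\ni v}y_F$. Then $\sum_v\mu(v)\ell(v)\leq1$, and
$\delta(u,v)\leq\ell(Q)$ for every connected $Q$ containing $u$ and $v$.

Let $\rho=\eps/12$ and $H=\{v\mid\ell(v)>\rho\}$, so that
$\mu(H)\leq1/\rho$. Choose a maximal family of induced paths $P_j$ in
$U\setminus H$ such that $\rho\leq\ell(P_j)\leq2\rho$ and no facet meets
two of them. Each meets facets of total $y$-weight at least $\rho/2$, so
there are at most $2/\rho$ paths. Let $\ell_j(v)$ be the minimum of
$\ell(Q\setminus P_j)$ over paths $Q$ from $P_j$ to $v$, and set
\[
Z_j=\{v\mid \ell_j(v)-\ell(v)\leq r_j<\ell_j(v)\}.
\]
For $r_j$ uniform in $[\rho,2\rho]$, a vertex $v$ lies in $Z_j$ with
probability at most $\ell(v)/\rho$. So we may fix $r_j$ in this interval
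with $\mu(Z_j)\leq1/\rho$. Then $Z=H\cup\bigcup_jZ_j$ has weight at most
$1/\rho+2/\rho^2\leq300/\eps^2$.

Let $C$ be a component of $U\setminus Z$. Suppose some facet meets both
$C$ and $P_j$. Then $\ell_j\leq\rho\leq r_j$ at some vertex of $C$. The
inequality $\ell_j\leq r_j$ passes from a vertex to any neighbor outside
$Z_j$, so it holds throughout $C$. Hence $\delta\leq6\rho$ on $C\times C$.
If there is no such facet for any $j$, then every induced path $P$ in $C$
has $\ell(P)<\rho$, since otherwise an initial segment of $P$ could be
added to the family. In both cases $\delta\leq\eps/2$ on $C\times C$. Now
(\ref{eqn:dual}) gives $\eps\leq\eps/2+1-\pi(C)^2$, which proves the claim.

Put $s=301/\eps^2$ and $w=4s/\eps$. For a connected set $C$, let
$\partial C$ be the set of its neighbors outside $C$. We show by induction
on $|C|$ that if $\mu(\partial C)\leq w$, then $\Lambda|_{C\cup\partial C}$
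has a decomposition with bags of weight at most $w+s$ and a root bag
containing $\partial C$. Apply the claim with $\pi$ proportional to $\mu$
on $\partial C$, or take $Z=\emptyset$ if $\mu(\partial C)=0$. Add a vertex
of $C$ to $Z$, so that $\mu(Z)\leq s$. The root bag is
$\partial C\cup(Z\cap C)$. For each component $C'$ of $C\setminus Z$, this
bag contains $\partial C'$. Moreover, $\partial C'\setminus Z$ lies in
$\partial C$ and in a single component of $U\setminus Z$. Therefore
$\mu(\partial C')\leq(1-\eps/4)w+s=w$, and we attach the decomposition for
$C'$ to the root. Taking $C=U$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:spider}
A connected complex $\Lambda$ with $\adw(\Lambda)\geq1505(32t)^3$ has a
$t$-spider.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:width}, $\eps\leq1/(32t)$. Fix an optimal routing and
write $Q=Q_{uv}$. Choose facets $G_1,G_2,\ldots$, for as long as possible,
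so that the event $E_j$ that $Q$ meets $G_j$ but none of
$G_1,\ldots,G_{j-1}$ has probability at least $\eps/8$. These facets are
distinct and the events are disjoint.

Suppose that fewer than $t$ facets are chosen. Call a set \emph{free} if
it misses all of them. The probability that $Q$ is not free is at most
$t\eps\leq1/32$. For each facet $F$, the probability that $Q$ is free and
meets $F$ is less than $\eps/8$. Call $u$ \emph{good} if
$\Pr[Q\text{ is not free}\mid u]\leq1/8$. By Markov's inequality the good
vertices have $\pi$-mass at least $3/4$. Define a new routing, with $\pi$
conditioned on the good vertices. To connect good vertices $u$ and $u'$,
draw $v$ from $\pi$ and use $Q_{uv}\cup Q_{u'v}$, conditioned on both sets
being free. This condition has probability at least $3/4$. The new
congestion is thus at most
$2\cdot\frac43\cdot\frac43\cdot\frac\eps8<\eps$, a contradiction.

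So $G_1,\ldots,G_t$ exist. Draw a third independent vertex $w$ from $\pi$,
and a fresh set $Q'=Q_{vw}$. Conditionally on $E_j$, the set $Q\cup Q'$
contains an induced path $P_j$ from $G_j$ to $w$, and $w$ still has law
$\pi$. We can therefore couple the $t$ conditional laws so that all the
paths $P_j$ have the same endpoint. For each facet $F$,
\[
\sum_j\mathbb{E}|P_j\cap F|
\leq2\sum_j\Pr[Q\cup Q'\text{ meets }F\mid E_j]
\leq2\cdot\frac8\eps\cdot2\eps=32 .
\]
These are rational linear inequalities for the law of $(P_1,\ldots,P_t)$,
so a rational law satisfies them. Clearing denominators gives the spider.
\end{proof}

\subsection{From encodings to tables}

\begin{defn}
An \emph{encoding} on $\Delta$ consists of level sets $X_v$, a finite
vector space $A$ over $\FF_2$, maps $b_F\colon X_F\to A$ for the facets
$F$, and a set $Y\subseteq X$. With $b(x)=\sum_Fb_F(x_F)$ and
$\Sigma=b(Y)$, we require that
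\begin{enumerate}
\item[(E1)] $Y$ contains the basic cells;
\item[(E2)] $\Sigma$ affinely spans $A$, and $|\Sigma|<|A|/2$;
\item[(E3)] for every facet $F$, every $z\in X_F$ and every nonzero
$a\in A$, some $x\in Y$ has $x_F=z$ and $b(x)+a\notin\Sigma$.
\end{enumerate}
\end{defn}

An encoding on $\Delta|_U$ is also an encoding on $\Delta$, if each
variable outside $U$ is given a single level. To turn an encoding into a
table, we add parity variables in the manner of \citet{TSE68}.

\begin{lem}\label{lem:table}
Let $\Delta$ be irreducible, with distinct facets $F_0,F_1,F_2$. Suppose
we are given an encoding in which every variable of $F_0\cup F_1$ has one
level. In time polynomial in $|Y|$ and $|A|^{K2^K}$, one can construct new
level sets and a table for which the MLE exists if and only if
$b(X)\neq\Sigma$.
\end{lem}
\begin{proof}
A new level of $v$ is a pair $(x_v,y_v)$, where $x_v\in X_v$ and
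$y_v=(y_{v,F})_{F\ni v}$ is a family of elements of $A$ with sum zero,
indexed by the facets containing $v$. Put
\[
(\beta y)_F=\sum_{v\in F}y_{v,F},\qquad c_F=b_F(x_F)+(\beta y)_F .
\]
Then $c_F$ depends only on the variables in $F$, and $\sum_Fc_F=b(x)$.
Writing brackets for indicators, define $f\in\M_\Delta$ and the support
$S$ by
\[
f=[c_{F_0}\in\Sigma]+\sum_{F\neq F_0}[c_F\neq0]-1,\qquad
S=\{(x,y)\mid x\in Y,\ f(x,y)=0\}.
\]

We first examine the linear map $\beta$. Fix a facet $F$. A vertex
$v\notin F$ can add any $a\in A$ to the coordinates of $\beta y$ at any two
facets containing $v$. Every other facet meets the connected set
$V\setminus F$. Hence the vectors $y$ that vanish on the vertices of $F$
are mapped onto all zero-sum vectors with $F$-coordinate zero. This has
two consequences. First, since there are at least three facets, every
pair $(x,c)$ with $\sum_Fc_F=b(x)$ comes from a cell. Second, every family
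$(y_v)_{v\in F}$ with $\sum_{v\in F}y_{v,F}=0$ extends to an element of
$\ker\beta$.

Suppose $b(X)=\Sigma$. A negative value of $f$ would require
$b(x)=c_{F_0}\notin\Sigma$, so $f\geq0$. Also $f>0$ whenever $c_{F_1}$ and
$c_{F_2}$ are nonzero. By Theorem~\ref{thm:crit}, the MLE does not exist.

Now suppose $\tau^*=b(x^*)\notin\Sigma$, and let $h\in\M_\Delta$ be
nonnegative and zero on $S$. We must show that $h=0$. Translating $y$ by
$\ker\beta$ preserves $S$. As $h\geq0$, it suffices to treat the average of
$h$ over these translations. By the second consequence, each term of the
average depends only on $(x_F,c_F)$. We may thus write
\[
h=g(x)+\chi(c_{F_0})+\sum_{F\neq F_0}k_F(x_F,c_F),\qquad k_F(x_F,0)=0,
\]
where $g$ is a sum of functions of the $x_F$. Since $X_{F_1}$ is a point,
$k_{F_1}$ is a function $\kappa$ on $A$ alone.

Let $x\in Y$ and $\sigma=b(x)$. Take $c_{F_0}=\sigma$ and all other $c_F$
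zero. This is a cell of $S$, so $g(x)=-\chi(\sigma)$. For
$\tau\notin\Sigma$ and $F\neq F_0$, take instead $c_{F_0}=\tau$ and
$c_F=\sigma+\tau$, with the rest zero. This is again a cell of $S$, so
$k_F(x_F,\sigma+\tau)=\chi(\sigma)-\chi(\tau)$. In particular,
\begin{equation}\label{eqn:kappa}
\kappa(\sigma+\tau)=\chi(\sigma)-\chi(\tau)
\qquad(\sigma\in\Sigma,\ \tau\notin\Sigma).
\end{equation}
By (E3), it follows that $k_F(z,a)=\kappa(a)$ for all $F\neq F_0$ and all
$z$ and $a$.

Given $\sigma,\sigma'\in\Sigma$, use (E2) to choose $\tau$ such that
neither $\tau$ nor $\tau'=\tau+\sigma+\sigma'$ lies in $\Sigma$. Then
(\ref{eqn:kappa}) yields
\[
\chi(\sigma)-\chi(\tau)=\chi(\sigma')-\chi(\tau'),\qquad
\chi(\sigma)-\chi(\tau')=\chi(\sigma')-\chi(\tau).
\]
Adding these shows that $\chi$ is constant on $\Sigma$. Move the constant
into $g$. Then $g$ vanishes on $Y$, and so $g=0$ by
Lemma~\ref{lem:basic}. We have arrived at
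\[
h=\chi(c_{F_0})+\sum_{F\neq F_0}\kappa(c_F),\qquad
\chi(\sigma)=0,\quad\chi(\tau)=-\kappa(\sigma+\tau)
\quad(\sigma\in\Sigma,\ \tau\notin\Sigma).
\]

Evaluate $h$ at $c_{F_1}=a$, $c_{F_2}=a'$ and $c_{F_0}=\sigma+a+a'$, with
$\sigma\in\Sigma$ and the other $c_F$ zero. For $a=a'$ this gives
$\kappa\geq0$. For $a\neq a'$, choose $\sigma$ by (E3) so that
$\sigma+a+a'\notin\Sigma$. This gives
$\kappa(a+a')\leq\kappa(a)+\kappa(a')$. So the zeros of $\kappa$ form a
subspace of $A$. Finally, evaluate $h$ at $x^*$ with $c_{F_0}=\tau^*$ and
the other $c_F$ zero. We get $\chi(\tau^*)\geq0$, so
$\kappa(\sigma+\tau^*)=0$ for all $\sigma\in\Sigma$. These vectors span $A$
by (E2). Hence $\kappa=0$, $\chi=0$ and $h=0$.
\end{proof}

\subsection{From constraints to encodings}

A \emph{system} $\phi$ on a set $B$ of Boolean unknowns, which we call
\emph{wires}, consists of constraints
$\phi_i\colon\{0,1\}^{B_i}\to\{0,1\}$ with scopes $B_i\subseteq B$, for
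$1\leq i\leq m$. It is \emph{satisfiable} if some assignment gives every
constraint the value $1$. We first enlarge a system so that it contains
every unsatisfiable system on few wires as a restriction.

\begin{lem}\label{lem:pad}
Given $\phi$ and $R\geq2$, one can add a set $T$ of wires, with
$5\leq|T|=O_{m,R}(\log(|B|+2))$, and define a system $\psi$ on $W=B\cup T$
with scopes $W_i=B_i\cup T$, so that the following hold.
\begin{enumerate}
\item[(i)] The system $\psi$ is satisfiable if and only if $\phi$ is.
\item[(ii)] Let $J\subseteq W$ with $|J|\leq R$, and let $\theta$ be an
unsatisfiable system with scopes $J\cap W_i$. The wires outside $J$ can be
fixed, those in $B$ to zero, so that each $\psi_i$ becomes $\theta_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ consist of $2R+1$ blocks of $\nu$ wires. There are at most
$(|B|+(2R+1)\nu+1)^R\,2^{m2^R}$ pairs $(J,\theta)$ as in (ii). This is less
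than $2^\nu$ for some $\nu=O_{m,R}(\log(|B|+2))$. Name the pairs by distinct
nonzero words of length $\nu$. If more than $R$ blocks hold the name of
$(J,\theta)$, let $\psi_i$ take the value of $\theta_i$. If no name has such
a majority, let it take the value of $\phi_i$.

All constraints read all of $T$, and each $\theta$ is unsatisfiable. So a
solution of $\psi$ solves $\phi$. A solution of $\phi$ extends by zero on
$T$. For (ii), write the name of $(J,\theta)$ in each block disjoint from
$J$. There are more than $R$ such blocks.
\end{proof}

Let $\Lambda$ be a complex on a set $U$ of at most $K$ vertices. A
\emph{layout} of $\phi$ in $\Lambda$ assigns two distinct facets $G_i,G_i'$
to each constraint, and a connected set $U_e\subseteq U$ to each wire $e$,
such that $U_e$ meets $G_i$ and $G_i'$ whenever $e\in B_i$. Its
\emph{load} is
\[
L=\max_F\sum_{e\in B}|U_e\cap F| .
\]
Call a quantity \emph{small} if it is at most $(|B|+2)^{\xi(K,m)}$ for a
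computable function $\xi$.

In the next construction, each facet issues a short report on the copies
of the wires that it sees. Condition (E3) will say that the other facets
can expose any false report. This is the reason for assigning each
constraint to two facets.

\begin{lem}\label{lem:encode}
Let $\phi$ be given by truth tables, with a layout of load $L$ in an
irreducible complex $\Lambda$. In time $2^{O(L)}$ times a small factor, one
can either find that $\phi$ is satisfiable, or construct an encoding on
$\Lambda$ with $|A|$ small such that $b(X)\neq\Sigma$ if and only if $\phi$
is satisfiable.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:pad} with $R=K+(m+1)2^K+2m^2$. Order $W$ linearly,
and put $U_e=U$ for $e\in T$. A level of $v$ consists of a \emph{pointer}
$p_v\in W$ and a bit $x_{v,e}$ for each wire $e$ with $v\in U_e$. The level
$0$ has the first wire as its pointer and all bits zero. Note that $|X_F|$
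is at most $2^L$ times a small factor.

Put $P_{0,e}=U_e$. For $i\geq1$ and $e\in W_i$, let $P_{i,e}$ be a shortest
path within $U_e$ from $G_i$ to $G_i'$. It meets each of these two facets
in exactly one vertex. For $e\notin W_i$, put $P_{i,e}=\emptyset$. Reading
each $e\in W_i$ at the vertex of $P_{i,e}$ in $G_i$ gives an assignment
$\omega_i(x)\in\{0,1\}^{W_i}$. Reading it at the vertex in $G_i'$ gives
$\omega_i'(x)$. We call these $2m$ assignments the \emph{views} of $x$.

The \emph{report} $s_G(x)$ of a facet $G$ consists of
\begin{enumerate}
\item[(R1)] the pointers $p_v$ for $v\in G$;
\item[(R2)] all bits held in $G$ of the wires named by these pointers;
\item[(R3)] for each $0\leq i\leq m$, the first wire $e$ whose bits are not
constant on $P_{i,e}\cap G$, or $\infty$ if there is none;
\item[(R4)] the value $\psi_i(\omega_i(x))$ for each $i$ with $G=G_i$, and
the value $\psi_i(\omega_i'(x))$ for each $i$ with $G=G_i'$.
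\end{enumerate}
It depends only on $x_G$, and the number of possible reports is small. Let
$Y$ consist of the cells, with arbitrary pointers, of the following three
kinds:
\begin{enumerate}
\item[(Y1)] all bits outside some facet are zero;
\item[(Y2)] for some $i\geq1$ and $F\in\{G_i,G_i'\}$, each wire $e$ is
constant on $P_{i,e}$ and zero outside $F\cup P_{i,e}$;
\item[(Y3)] all but at most $R$ wires of $B$ are identically zero.
\end{enumerate}
This set contains the basic cells and can be listed in the stated time.

\medskip\noindent\emph{Claim 1. Let $F$ be a facet, let $z\in X_F$, and let
$s\neq s_F(z)$ be a possible report of $F$. There is $x\in Y$ with $x_F=z$
such that no $x'\in X$ has $s_F(x')=s$ and $s_G(x')=s_G(x)$ for all
$G\neq F$.}

Consider a cell $x'$ with the same reports as $x$ at all $G\neq F$. By
Lemma~\ref{lem:irred}(iii), these facets cover $U$. So $x'$ has the same
pointers as $x$, and any extension $x$ works if $s$ and $s_F(z)$ differ in
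(R1). Assume that they agree there.

Every $G\neq F$ has a vertex outside $F$. So if $x$ is of kind (Y1) with all
pointers outside $F$ equal to $e$, then $x'$ and $x$ agree on every bit of
$e$. If the two reports differ in (R2), take $e$ to be a wire where they
differ. If they differ in an entry of (R3), take $e$ to be the smaller of
the two entries. One report then asserts that $e$ is not constant on
$P_{i,e}\cap F$, and the other implies that it is. In either case
$s_F(x')\neq s$.

Finally, suppose that they differ in the value (R4) for constraint $i$.
Extend $z$ to a cell $x$ of kind (Y2) for $i$ and $F$. This is possible
because each path $P_{i,e}$ meets $F$ only once. Entry $i$ of (R3) is then
$\infty$ at every facet. Each edge of $P_{i,e}$ lies in a facet other than
$F$, so $e$ is constant on $P_{i,e}$ in $x'$ as well. Hence
$\omega_i=\omega_i'$ for both cells. For both, $F$ therefore reports the same
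value of $\psi_i$ as the other member of $\{G_i,G_i'\}$. Again
$s_F(x')\neq s$.

\medskip\noindent\emph{Claim 2. If $\phi$ is unsatisfiable, then every
$x\in X$ has the same reports as some cell of $Y$.}

Let $J$ consist of the wires named in (R1) and (R3) of the reports of $x$,
together with one wire of disagreement for each pair of views that
disagree on a common wire. Then $|J|\leq R$. Let $\theta_i$ accept exactly
the restrictions to $J\cap W_i$ of those views among
$\omega_i(x),\omega_i'(x)$ that $\psi_i$ accepts. If these two views differ,
so do their restrictions. Hence $\theta_i$ and $\psi_i$ agree on both views.

A solution of $\theta$ would select an accepted view for each $i$, and the
selected views would agree on $J$. By the choice of $J$, they would agree on
all common wires and give a solution of $\psi$. So $\theta$ is unsatisfiable.

Keep the pointers of $x$ and all bits of the wires in $J$. Make every other
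wire constant, with the value given by Lemma~\ref{lem:pad}(ii). The new cell
is of kind (Y3), and (R1), (R2) and (R4) are unchanged. So is (R3), because
the wires named there were kept and no wire has become nonconstant on any
set. This proves Claim~2.

\medskip
Call a cell \emph{perfect} if entry $0$ of (R3) is $\infty$ at every facet
and all values (R4) are $1$. The sets $U_e$ are connected, so a perfect cell
exists if and only if $\phi$ is satisfiable. If $Y$ contains one, we stop.
Otherwise, by Claim~2, $\phi$ is satisfiable if and only if the family of
reports of some cell is not attained on $Y$.

It remains to write the reports as vectors. We use the cube map to detect
additive changes, a familiar device in coding theory
\citep[compare][]{CDFPW08}. Identify the possible reports with distinct
elements of a field $\FF_q$, where $q$ is a small power of $2$, and let
$\gamma(s)=(s,s^3)$. For nonzero $(\alpha,\alpha')\in\FF_q^2$,
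\begin{equation}\label{eqn:cube}
\gamma(s)+(\alpha,\alpha')\in\gamma(\FF_q)
\quad\text{for at most two values of }s,
\end{equation}
since the condition reads $\alpha s^2+\alpha^2s+\alpha^3=\alpha'$. Define
\[
b(x)=\bigl(\gamma(s_G(x))+\gamma(s_G(0))\bigr)_G\in\prod_G\FF_q^2 ,
\]
and let $A$ be the $\FF_2$-span of $\Sigma=b(Y)$. Lemma~\ref{lem:basic},
applied modulo $A$, shows that $b(X)\subseteq A$. After composing with a
linear projection onto $A$, we may assume that each summand $b_G$ takes
values in $A$. Two cells have the same image under $b$ exactly when they
have the same reports. Thus $b(X)\neq\Sigma$ if and only if $\phi$ is
satisfiable.

We check (E2). Since $0\in\Sigma$, the affine span of $\Sigma$ is $A$.
Project to the factor of one facet. The image of $\Sigma$ has
$p\geq|W|\geq5$ points, and their pairwise sums are distinct by
(\ref{eqn:cube}). So the image of $A$ has at least $1+\binom p2>2p$ points.
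Hence $|\Sigma|<|A|/2$.

We check (E3). Suppose $a_G\neq0$ for some $G\neq F$. Extend $z$ to a cell of
kind (Y1), and vary the pointer at a vertex of $G\setminus F$. This produces
at least five reports at $G$, and by (\ref{eqn:cube}) one of them gives
$b(x)+a\notin b(X)$. Suppose instead that only $a_F$ is nonzero. If
$\gamma(s_F(z))+a_F=\gamma(s)$ for a possible report $s$, use Claim~1. If
not, any extension of $z$ in $Y$ will do.
\end{proof}

Putting the lemmas together gives the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We are given a graph on $n$ vertices and $k\geq2$. Put $m=\binom k2$, and
consider $\Delta\in\C$ with $\adw(\Delta)\geq1505(64m)^3+2$. By
Lemma~\ref{lem:irred}, pass to an irreducible induced subcomplex $\Delta'$ of
at least this width. It has at least three facets, because the width is at
most the number of facets. Delete the vertices of two of its facets
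$F_0,F_1$, and pass again to an irreducible induced subcomplex $\Lambda$,
losing at most $2$ in width. By Lemma~\ref{lem:spider}, $\Lambda$ has a
$2m$-spider. Irreducibility and the conditions on a spider can be checked
directly. So a search through $\C$ finds suitable $\Delta$, $\Delta'$, $F_0$,
$F_1$, $\Lambda$ and a spider in time that is a computable function of $k$.

Let $\lambda$ be the least positive multiple of $D$ with $2^\lambda\geq n$, and
name the vertices of the graph by words of length $\lambda$. Use wires
$(p,j)$, for $1\leq p\leq k$ and $1\leq j\leq\lambda$, to hold $k$ words. For
each pair of words, impose the constraint that they name adjacent vertices.
This system $\phi$ is satisfiable if and only if the graph has a $k$-clique.

Divide the $2m$ facets of the spider into pairs, one for each constraint. Let
$U_{(p,j)}$ be the union of the paths $P_i^e$ such that $e\equiv j\pmod D$ and
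the $i$th facet belongs to a constraint involving word $p$. These paths share
an endpoint, so we have a layout. Each path is used by $2\lambda/D$ wires, and
therefore
\[
L\leq64\lambda\leq64(\log_2n+D).
\]

Apply Lemma~\ref{lem:encode}. If it finds that $\phi$ is satisfiable, output a
binary table for $\Delta$ with all cells positive. Otherwise, regard the
encoding as one on $\Delta'$ and apply Lemma~\ref{lem:table}. Then use
Lemma~\ref{lem:restrict} to add the remaining variables of $\Delta$, with two
levels each. The MLE for the resulting table exists if and only if the graph
has a $k$-clique. Since $|B|=k\lambda$, every small quantity is at most $n$
times a computable function of $k$. The total time is thus $\xi(k)n^{O(1)}$,
with $\xi$ computable and an absolute constant in the exponent.
\end{proof}

\section{Binary tables}\label{sec:binary}

In this section every variable has levels $0$ and $1$, and the facets of the
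model are the edges and isolated vertices of a graph $G$. This is the Ising
model with arbitrary couplings and fields. When $G$ has no triangles, it is
the graphical model of $G$.

\begin{thm}\label{thm:np}
Deciding the existence of the MLE for hierarchical models is NP-complete. It
remains so for binary models on triangle-free planar graphs of maximum degree
three.
\end{thm}

Let $\alpha(G)$ be the size of a largest independent set. Given $r$, a
\emph{witness} for an edge is a set of $r$ vertices that spans this edge and
no other. We identify cells with sets of vertices. The argument of the next
lemma is the one by which critical graphs give facets of other polytopes
\citep{CHV75,DFJ06}.

\begin{lem}\label{lem:witness}
Let $G$ be connected and have an edge, and suppose every edge $uv$ has a
witness $I_{uv}$. Let $S$ consist of the sets $I_{uv}$,
$I_{uv}\setminus\{u\}$ and $I_{uv}\setminus\{v\}$. The MLE exists for $S$ if
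and only if $\alpha(G)\geq r$.
\end{lem}
\begin{proof}
Suppose $h=c+\sum_vc_vx_v+\sum_{uv}c_{uv}x_ux_v$ vanishes on $S$. Comparing
the three sets for $uv$ gives $c_u=c_v=-c_{uv}$. By connectedness, the
functions in the model that vanish on $S$ are exactly the multiples of
\[
f=r-1-\sum_vx_v+\sum_{uv}x_ux_v .
\]
We have $f(\emptyset)>0$. Removing an end of a spanned edge never increases
$f$, so $\min f=r-1-\alpha(G)$. Now apply Theorem~\ref{thm:crit}.
\end{proof}

To make the graph planar we use the crossover of \citet{GJS76} for vertex
cover. In terms of independent sets, it is a plane graph $H$ with terminals
$t_1,t_2,t_3,t_4$ in this order on the outer face, such that
\begin{enumerate}
\item[(H1)] for each choice of one terminal from $\{t_1,t_3\}$ and one from
$\{t_2,t_4\}$, some maximum independent set avoids both;
\item[(H2)] every maximum independent set meets both $\{t_1,t_3\}$ and
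$\{t_2,t_4\}$.
\end{enumerate}
Replace $H$ by a minimal subgraph that contains the terminals and has these
properties. Every component then contains a terminal. Also $t_1$ and $t_3$ lie
in one component, since otherwise maximum independent sets avoiding each could
be combined to contradict (H2). The same holds for $t_2$ and $t_4$.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
If the MLE exists, all margins are positive, so $\ttt$ has polynomially many
coordinates. By Carath\'eodory's theorem, a positive value in (\ref{eqn:lp}) is
then achieved by a table supported on polynomially many cells. Given these
cells, a linear program verifies this. So the problem is in NP.

For hardness we transform a CNF formula, in five steps, into a connected graph
with a number $r$ and a witness for every edge. After each step, $\alpha\geq r$
holds if and only if the formula is satisfiable.

\medskip\noindent\emph{Step 1: the initial graph.}
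Let the clauses be $C_1,\ldots,C_m$, each nonempty and with distinct variables.
Following \citet{PW88}, add variables $y_j$, put $Y_j=\bigvee_{i\neq j}y_i$,
and pass to the clauses
\[
C_j\vee Y_j,\qquad \bar l\vee\bar y_j\vee Y_j\quad(l\in C_j),\qquad
\bar y_i\vee\bar y_j\quad(i<j).
\]
Every solution has $y=0$, so satisfiability is unchanged. Each new clause is
the only false one under an explicit assignment. For the first two types, make
only $y_j$ true among the new variables, and make no literal of $C_j$ true, or
only $l$, respectively. For the third type, make just $y_i$ and $y_j$ true among
the new variables.

Take a clique $\{z,\bar z\}$ for each variable $z$, a clique
$\{(C,l)\mid l\in C\}\cup\{(C,*)\}$ for each new clause $C$, and a one-vertex
clique $\{*\}$. Let $r$ be the number of these cliques. Join $(C,l)$ to
$\bar l$, and $(C,*)$ to $*$. Call these edges \emph{links}. An independent set
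of size $r$ contains $*$, so one exists exactly when the formula is
satisfiable.

For a link at $C$, take the assignment that falsifies only $C$. Its true
literals, the vertex $*$, a vertex $(C',l')$ with $l'$ true for each $C'\neq C$,
and the end of the link in $C$ form a witness. This witness meets every clique
once. For an edge within a clique, take its ends, the vertex $(C',*)$ of each
other clause clique, and a vertex of each other variable clique that is not
adjacent to those chosen.

\medskip\noindent\emph{Step 2: twins.}
Replace each vertex by three mutually adjacent copies, joining all copies of
adjacent vertices. This preserves $\alpha$ and the partition into $r$ cliques,
and copies of links are again called links. The witnesses lift. For two copies
of $v$, use an independent set of size $r-1$ containing $v$, obtained from the
witness of an edge at $v$. A link uses at most one copy of any vertex. Choosing
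copies accordingly, we obtain the following for all disjoint links $e,e'$:
\begin{equation}\label{eqn:avoid}
\begin{gathered}
\text{a witness for $e$ that avoids the ends of $e'$, and}\\
\text{an independent set of size $r-1$ that avoids the ends of both.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: flattening the cliques.}
Treat the cliques $\{p_1,\ldots,p_d\}$ in turn. Delete the edges of the clique.
Add new vertices $b_j,a_{j+1}$ and the edge $b_ja_{j+1}$ for $1\leq j<d$. Make
each $\{a_j,p_j,b_j\}$ a clique, omitting $a_1$ and $b_d$. Increase $r$ by
$d-1$.

A set containing no $p_i$ except possibly $p_j$ extends, without spanning a new
edge, by $b_1,\ldots,b_{j-1},a_{j+1},\ldots,a_d$. Conversely, an independent set
has at most $d$ vertices in this chain, and at most $d-1$ if it contains no
$p_i$. So $\alpha$ increases by $d-1$. The witnesses of surviving edges and the
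sets (\ref{eqn:avoid}) extend. The new edges have the following witnesses.
\begin{itemize}
\item For $p_jb_j$, add $b_1,\ldots,b_{d-1}$ to the old witness of $p_jp_d$. The
edge $a_jp_j$ is symmetric.
\item For $a_jb_j$, add $a_2,\ldots,a_j,b_j,\ldots,b_{d-1}$ to the old witness of
$p_1p_d$.
\item For $b_ja_{j+1}$, take the old witness of a link at this clique, remove its
vertex in the clique, and add $b_1,\ldots,b_j,a_{j+1},\ldots,a_d$.
\end{itemize}

\medskip\noindent\emph{Step 4: removing crossings.}
Put the vertices $p_j$ on a line, chain by chain. Draw the chains below the line
and the links as semicircles above it, in general position. Only disjoint links
cross, and they cross at most once. We remove the crossings one at a time. We
maintain these drawing properties, the sets (\ref{eqn:avoid}) for crossing pairs,
and the fact that the graph without its links has independence number at most $r$.

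Suppose $uv$ crosses $u'v'$. Replace these links by a copy of $H$ and new links
$ut_1$, $vt_3$, $u't_2$, $v't_4$. Increase $r$ by $a=\alpha(H)$. The graph stays
connected. By (H1), a set spanning neither old link extends by $a$ vertices of $H$
without spanning a new edge. Conversely, an independent set of the new size $r$
has $a$ vertices in $H$, by the maintained bound. By (H2), its other vertices span
neither old link. So the question whether $\alpha\geq r$ is unchanged, and the
witnesses of surviving edges extend.

For $ut_1$, extend a witness of $uv$ by a maximum independent set of $H$ that
avoids $t_3$ and the appropriate one of $t_2,t_4$. This set contains $t_1$ by
(H2). The other new links are symmetric. If a set avoids $u$ and $v$, its extension
can be chosen to avoid either one of $t_1,t_3$, and similarly for $u',v'$. Each
remaining crossing involves at most one new link, so the sets (\ref{eqn:avoid})
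are inherited.

Let $g$ be an edge of $H$. By minimality, $H-g$ has an independent set $I$ that
either has size $a+1$, or has size $a$ and avoids one of $\{t_1,t_3\}$ and
$\{t_2,t_4\}$. In $H$ this set spans $g$. In the first case, add to $I$ the
independent set (\ref{eqn:avoid}) for $uv$ and $u'v'$. In the second case, if $I$
avoids $\{t_1,t_3\}$, add the witness of $uv$ that avoids $u'$ and $v'$, and proceed
symmetrically otherwise. The result is a witness for $g$.

\medskip\noindent\emph{Step 5: lowering degrees.}
We use the standard splitting operation for critical graphs
\citep[Chapter~12]{LP86}. Replace a vertex $v$ by a path $v'wv''$, and divide its
edges between $v'$ and $v''$ in two nonempty groups that are consecutive in the
drawing. This raises $\alpha$ by one, and we raise $r$ by one. In each old witness,
replace $v$ by $v',v''$ if it is present, and add $w$ if it is not. For the edge
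$v'w$, take the old witness of an edge now attached to $v''$, and replace $v$ by
$v',w$. The edge $wv''$ is symmetric. Splitting off two edges at a time reduces all
degrees to at most three. Splitting off one edge subdivides it twice, and doing this
to every edge removes all triangles.

\medskip
All five steps take polynomial time, and Lemma~\ref{lem:witness} completes the
reduction.
\end{proof}

A minor-closed class of graphs either has bounded tree width or contains all planar
graphs \citep{RS86}. Together with (\ref{eqn:tw}) and Theorem~\ref{thm:main}(a), this
gives a second classification.

\begin{cor}\label{cor:minor}
For binary models on a minor-closed class of graphs, the existence of the MLE is
decidable in polynomial time if the class has bounded tree width, and is NP-complete
otherwise.
\end{cor}

\section{Summary}

Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, a recursively enumerable class of
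hierarchical models admits a polynomial time test for the existence of the MLE exactly
when its adaptive width is bounded. For binary models on minor-closed classes of graphs
the boundary is bounded tree width, assuming $\mathrm{P}\neq\mathrm{NP}$. Beyond these
boundaries, no polynomial time procedure, including one built from the approximations of
\citet{WRM19}, can settle every table. Our results do not determine the best exponent in
Theorem~\ref{thm:main}(a), nor do they classify arbitrary classes of models when the
number of levels is fixed.

\end{document}
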